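\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TO}{\widetilde{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hphi}{\widehat{\varphi}}

\begin{document}
\title{Simpler generation of random spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kelner and M\k{a}dry that a spanning tree can be generated in expected time $\TO(m\sqrt{n}\log 1/\delta)$ so that every tree has probability within a factor $1\pm\delta$ of uniform.

The algorithm is a known one: repeatedly add a random edge to the tree and delete a random edge of the resulting cycle. The new part is its analysis. The minors of a single orthogonal matrix act as Fourier characters on spanning trees, and the pointwise guarantee follows from Parseval's identity and the inequalities of Hadamard and Jensen. The proof needs no linear system solver, graph decomposition, log-concave polynomial, logarithmic Sobolev inequality or dynamic tree structure.
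\end{abstract}

\section{Introduction}

This paper gives an elementary proof that a random spanning tree of a graph with $n$ vertices and $m$ edges can be generated in time $\TO(m\sqrt n)$, with the probability of each individual tree correct up to a factor close to $1$.

Three kinds of algorithms are known for this problem. The oldest evaluate determinants and can be made to run in matrix multiplication time \cite{CMN}. Those of the second kind read a tree off a random walk on the vertices \cite{Aldous,Broder,Wilson}, which takes expected time $O(mn)$. Kelner and M\k{a}dry \cite{KM} reached $\TO(m\sqrt n\log 1/\delta)$ by skipping parts of that walk. Their proof combines a low-diameter decomposition, cover time estimates, a nearly-linear time Laplacian solver and a sampler for arborescences. More elaborate versions of their method give $\TO(m^{4/3})$ \cite{MST} and $m^{1+o(1)}$ \cite{Schild}.

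Algorithms of the third kind run a Markov chain on the trees themselves, an approach analyzed by Feder and Mihail \cite{FM}. The work closest to ours is that of Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV}. They showed that the exchange walk of Russo, Teixeira and Francisco \cite{RTF} comes within total variation distance $\varepsilon$ of uniform in time $O(m\log m\log(m/\varepsilon))$. We use the same walk to prove the theorem of Kelner and M\k{a}dry, in the following form.

\begin{theorem}\label{thm:main}
Given a connected graph with $n$ vertices and $m$ edges and a number $0<\delta\le 1/2$, one can generate a $\delta$-random spanning tree in expected time
\[
O\bigl(m\sqrt n\,(\log^2 m+\log 1/\delta)\bigr)=\TO(m\sqrt n\log 1/\delta).
\]
\end{theorem}

A total variation bound does not directly give this theorem. To control the probability of every tree one needs $\varepsilon$ of order $\delta/N$, where $N$ is the number of spanning trees, and $\log N$ can be of order $n$ or more. The spectral gap of the walk \cite{ALOV}, which now has a short proof \cite{CL}, loses the same factor $\log N$.

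The shortest route to Theorem~\ref{thm:main} that we know in the literature has four stages. One establishes the log-concavity of a generating polynomial. One deduces a modified log-Sobolev inequality by induction over conditionings \cite{CGM,AJKPV}. One upgrades it to a log-Sobolev inequality \cite{STY}. Finally, one obtains pointwise bounds by hypercontractivity \cite{DSlog}. This gives the same order for the number of steps as our Lemma~\ref{lem:mixing}, so our contribution is the proof and not the bound. We replace all four stages by one change of basis, with no induction on the graph. Apart from basic linear algebra and convexity, we quote only the Cauchy--Binet formula and Hadamard's inequality, which says that a determinant is at most the product of the lengths of its rows in absolute value.

\subsection{$\delta$-random spanning trees and cotrees}

Let $G=(V,E)$ be a connected graph with $N$ spanning trees. Parallel edges are allowed, and loops may be discarded. A random spanning tree is \emph{$\delta$-random} if it equals each spanning tree with probability between $(1-\delta)/N$ and $(1+\delta)/N$. A request for $\delta>1/2$ is met by taking $\delta=1/2$. Logarithms are natural, and $\TO$ hides powers of $\log m$. Drawing a uniform integer from $\{1,\dots,k\}$ with $k\le m$ counts as an operation of constant expected cost. Building it from random bits would cost one more logarithmic factor.

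A \emph{cotree} is the complement $B=E\setminus T$ of a spanning tree $T$. We write $\cB$ for the set of cotrees. Each has $r=m-n+1$ edges. If $r=0$ there is nothing to sample, so we assume $r\ge1$, and hence $m\ge 2$. We measure the distance of a probability distribution $p$ on $\cB$ from uniform by
\[
\Delta(p)=N\sum_{B\in\cB}\bigl(p(B)-1/N\bigr)^2=N\sum_{B\in\cB}p(B)^2-1 .
\]

\subsection{An outline of our approach}

Consider first the walk on $\{0,1\}^r$ that resamples a random coordinate. Its distance $\Delta$ from uniform is the sum of the squares of the nonconstant Fourier coefficients, and a step multiplies each coefficient of degree $d$ by $1-d/r$.

Cotrees do not form a group, but enough of this picture survives. We complete an orthonormal basis of the cycle space to an orthogonal matrix and use its $r\times r$ minors as characters. The degree of a minor is the number of its rows that lie outside the cycle space. Once more $\Delta$ is a sum of squared coefficients. A step of the walk is an average of projections onto cycles, and projecting onto one cycle retains no more than projecting onto the whole cycle space. It follows that a step removes at least a fraction $D/r$ of $\Delta$, where $D$ is the average degree in this sum. Coefficients of low degree are few and small, so $D$ is large whenever $\Delta$ is. This is what saves the factor $\log N$.

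Several ingredients are borrowed. Describing random spanning trees by minors, or equivalently by exterior algebra, is standard; see Lyons \cite{Lyons}. The thresholds $1-d/r$ appear in the eigenvalue bounds of \cite{KO,ALOV}, which are proved there by induction. Playing bounded low frequencies against quickly decaying high ones is Nash's argument \cite{Nash,DSnash}. Shrinking a graph once for a whole batch of updates is a familiar device from offline dynamic algorithms \cite{Eppstein}. We have not found the transform below, or its use in Lemma~\ref{lem:step}, in earlier analyses of this walk.

\subsection{Outline of the paper}

Section~\ref{sec:structure} defines the walk and the transform and analyzes a single step. Section~\ref{sec:algorithm} bounds the number of steps needed. Section~\ref{sec:time} implements the steps and proves Theorem~\ref{thm:main}.

\section{The structure of the exchange walk}\label{sec:structure}

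\subsection{The walk}

\begin{definition}
One step of the \emph{exchange walk} from a spanning tree $T$ adds a uniformly random edge $e\notin T$ and then deletes a uniformly random edge, possibly $e$ itself, from the unique cycle of $T+e$.
\end{definition}

We follow the walk through its cotree. For a set $Y$ of $r-1$ edges, let $C(Y)=\{e\notin Y: Y+e\in\cB\}$. If $B=E\setminus T$ and $e\in B$, then $C(B-e)$ is the cycle of $T+e$. The transition matrix is therefore
\[
P(B,B')=\sum_{Y\subseteq B\cap B',\ |Y|=r-1}\frac{1}{r\,|C(Y)|}.
\]
It is symmetric, and one step turns a distribution $p$ into the distribution
\begin{equation}\label{eq:walk}
(pP)(B)=\frac1r\sum_{e\in B}\ \frac{1}{|C(B-e)|}\sum_{e'\in C(B-e)}p(B-e+e').
\end{equation}

\subsection{A Fourier transform on cotrees}

Order the edges and orient them arbitrarily. The \emph{cycle space} $W\subseteq\mathbb{R}^E$ is spanned by the signed indicator vectors of the cycles of $G$, and it has dimension $r$. Fix an orthogonal matrix $U$, with rows indexed by $[m]=\{1,\dots,m\}$ and columns indexed by $E$, whose first $r$ rows span $W$. Let $Z$ be the $r\times m$ matrix formed by these rows, and let $R=\{1,\dots,r\}$. These matrices appear only in the analysis.

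For tuples $j\in[m]^r$ and $x\in E^r$, put
\[
U[j,x]=\det\,(U_{j_a x_b})_{a,b=1}^r,\qquad \psi(x)=U[R,x].
\]
A set used in place of a tuple is listed in increasing order. Thus $\psi(B)=\det Z_B$, where a subscript $B$ selects columns. The letter $J$ always denotes an $r$-element subset of $[m]$, and its \emph{degree} is $\deg J=|J\setminus R|$. Only $J=R$ has degree $0$.

\begin{lemma}\label{lem:minors}
Let $B$ be a set of $r$ edges. If $B\notin\cB$, then $\psi(B)=0$. If $B\in\cB$, then $\psi(B)^2=1/N$, and $|U[J,B]|\le m^{\deg J}\,|\psi(B)|$ for every $J$.
\end{lemma}

\begin{proof}
If $B\notin\cB$, the other $n-1$ edges contain a cycle. Its signed indicator is a nonzero combination of the rows of $Z$ that vanishes on $B$, so $Z_B$ is singular.

Now let $B=E\setminus T$ be a cotree. Let $F$ be the $r\times m$ matrix whose row $e\in B$ is the signed indicator of the cycle of $T+e$, traversed in the direction of $e$. Its entries are $0$ or $\pm1$, and $F_B=I$. Its rows lie in $W$, so $F=AZ$ for some $A$, and restricting to $B$ shows that $A=Z_B^{-1}$. For any cotree $B'$, the ratio $\psi(B')/\psi(B)=\det F_{B'}$ is thus an integer. By symmetry so is its reciprocal, and hence $\psi^2$ is constant on $\cB$. The Cauchy--Binet formula gives $\sum_B\psi(B)^2=\det ZZ^{\top}=1$, so the constant is $1/N$.

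Finally, $U[J,B]/\psi(B)$ is the determinant of the matrix with rows $u_kA$ for $k\in J$, where $u_k$ is row $k$ of $U_B$. If $k\in R$, then $u_kA$ is a row of $Z_BA=I$ and has length $1$. For any other $k$ we have $\|u_kA\|=\|u_kAZ\|=\|u_kF\|\le m$, because the rows of $Z$ are orthonormal, $\|u_k\|\le1$, and $F$ has Frobenius norm at most $m$. Hadamard's inequality gives the claim.
\end{proof}

\begin{definition}
The \emph{Fourier coefficients} of a probability distribution $p$ on $\cB$ are
\[
\hp(J)=\sum_{B\in\cB}p(B)\,\frac{U[J,B]}{\psi(B)} .
\]
\end{definition}

By this definition and Lemma~\ref{lem:minors},
\begin{equation}\label{eq:bounded}
\hp(R)=1\qquad\text{and}\qquad|\hp(J)|\le m^{\deg J}.
\end{equation}

\subsection{The effect of one step}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Every probability distribution $p$ on $\cB$ satisfies
\[
\Delta(p)=\sum_{J\ne R}\hp(J)^2\qquad\text{and}\qquad
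\Delta(pP)\le\sum_{J\ne R}\Bigl(1-\frac{\deg J}{r}\Bigr)\hp(J)^2 .
\]
\end{lemma}

\begin{proof}
Encode $p$ as a function on $E^r$ by setting $\varphi(x)=N\,p(B)\,\psi(x)$ if $x$ lists a cotree $B$ in some order, and $\varphi(x)=0$ otherwise. Writing $\|\cdot\|^2$ for the sum of squares, Lemma~\ref{lem:minors} gives $\|\varphi\|^2=r!\,(1+\Delta(p))$. Apply $U$ in each of the $r$ coordinates to obtain
\[
\hphi(j)=\sum_{x\in E^r}\varphi(x)\prod_{a=1}^r U_{j_ax_a},\qquad j\in[m]^r .
\]
Each application preserves the sum of squares. As $\varphi$ is antisymmetric, the $r!$ orderings of a cotree $B$ together contribute $\varphi(B)\,U[j,B]=p(B)\,U[j,B]/\psi(B)$ to this sum. So $\hphi(j)=\pm\hp(J)$ if $j$ lists a set $J$, and $\hphi(j)=0$ if $j$ has a repeated entry. Hence $\|\varphi\|^2=r!\sum_J\hp(J)^2$, and the identity follows from $\hp(R)=1$.

For the inequality, define $\varphi_i$ for $1\le i\le r$ in the same way as $\varphi$, but with $p(B)$ replaced by the average of $p(Y+e)$ over $e\in C(Y)$, where $Y=B-x_i$. By \eqref{eq:walk}, the function that encodes $pP$ is $\frac1r\sum_i\varphi_i$.

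Fix all coordinates except the $i$th, let $Y$ be the set of their values, and view $\varphi$, $\varphi_i$ and $\psi$ as vectors in $\mathbb{R}^E$ indexed by $x_i$. If the vector $\psi$ is zero, so are the other two. Otherwise its entries are $\pm N^{-1/2}$ on $C(Y)$ and $0$ elsewhere, and therefore
\[
\varphi_i=\frac{\langle\varphi,\psi\rangle}{\langle\psi,\psi\rangle}\,\psi .
\]
Expanding the determinant $\psi(x)$ along its $i$th column shows that the vector $\psi$ is a combination of the rows of $Z$. So $\varphi_i$ is the projection of $\varphi$ onto a line in $W$. It is no longer than the projection of $\varphi$ onto $W$, whose squared length is $\sum_{k\le r}\bigl(\sum_e U_{ke}\varphi(e)\bigr)^2$.

Now sum this bound over the values of the other $r-1$ coordinates. Applying $U$ in those coordinates leaves the sum of squares unchanged for each $k$, so
\[
\|\varphi_i\|^2\le\sum_{j\in[m]^r:\ j_i\le r}\hphi(j)^2 .
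\]
A tuple that lists $J$ has exactly $r-\deg J$ entries that are at most $r$. By convexity,
\[
r!\,(1+\Delta(pP))=\Bigl\|\frac1r\sum_i\varphi_i\Bigr\|^2\le\frac1r\sum_i\|\varphi_i\|^2\le r!\sum_J\Bigl(1-\frac{\deg J}{r}\Bigr)\hp(J)^2 .
\]
Dividing by $r!$ and removing the term $J=R$, which equals $1$, completes the proof.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

The algorithm finds any spanning tree, runs the exchange walk from it for $2t$ steps, where
\[
t=\lceil 4r\log^2m\rceil+\lceil r(1+\log 1/\delta)\rceil ,
\]
and outputs the final tree. We first check that the output has the required distribution.

\begin{lemma}\label{lem:mixing}
For all cotrees $B$ and $B'$, we have $|N P^{2t}(B,B')-1|\le\delta$.
\end{lemma}

\begin{proof}
Consider a distribution $p$ with $\Delta=\Delta(p)>0$. By Lemma~\ref{lem:step}, the weights $w_J=\hp(J)^2/\Delta$ for $J\ne R$ sum to $1$, and
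\[
\Delta(pP)\le(1-D/r)\,\Delta\le\exp(-D/r)\,\Delta,\qquad\text{where }D=\sum_{J\ne R}w_J\deg J\ge1 .
\]
There are $\binom rd\binom{m-r}d\le(m^2/4)^d$ sets of degree $d$. Jensen's inequality and \eqref{eq:bounded} therefore give
\[
m^{-4D}\le\sum_{J\ne R}w_J\,m^{-4\deg J}\le\frac1\Delta\sum_{d\ge1}\Bigl(\frac{m^2}{4}\Bigr)^d m^{2d}\,m^{-4d}<\frac1\Delta ,
\]
so that $D\ge(\log\Delta)/(4\log m)$. The two lower bounds on $D$ yield
\begin{equation}\label{eq:decay}
\log\Delta(pP)\le\Bigl(1-\frac1{4r\log m}\Bigr)\log\Delta(p)\qquad\text{and}\qquad\log\Delta(pP)\le\log\Delta(p)-\frac1r .
\end{equation}
With $\log0=-\infty$, these also hold when $\Delta(p)=0$, since the uniform distribution is stationary.

Start the walk at any cotree $B$. Initially $\Delta=N-1<2^m$, so $\log\Delta\le m$. By the first inequality in \eqref{eq:decay}, after $\lceil4r\log^2m\rceil$ steps we have $\log\Delta\le m\exp(-\log m)=1$. By the second, the next $\lceil r(1+\log1/\delta)\rceil$ steps bring $\log\Delta$ down to $\log\delta$ or less. Thus $\Delta(P^t(B,\cdot))\le\delta$ for every $B$. Since $P$ is symmetric,
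\[
NP^{2t}(B,B')-1=N\sum_{B''\in\cB}\Bigl(P^t(B,B'')-\frac1N\Bigr)\Bigl(P^t(B',B'')-\frac1N\Bigr),
\]
and the Cauchy--Schwarz inequality bounds the absolute value of the right side by $\delta$.
\end{proof}

\section{Obtaining the running time}\label{sec:time}

\subsection{Simulating the walk in batches}

Finding each cycle by searching the whole tree would cost $O(n)$ per step. We avoid this by searching the tree only once in every $\sqrt n$ steps.

\begin{lemma}\label{lem:simulation}
For every $\ell$, the first $\ell$ steps of the exchange walk can be simulated in expected time $O(m+\ell\sqrt n)$.
\end{lemma}

\begin{proof}
Keep the edges in an array, with the cotree in the first $r$ cells and the tree in the rest, and record the position of each edge. A step chooses one of the first $r$ cells uniformly and swaps its edge $e$ with a uniformly random edge on the cycle of $T+e$. The choices of cells do not depend on the state, so we can draw them in advance for a batch of $b=\lceil\sqrt n\rceil$ steps. Let $H$ be the graph formed by the edges in the tree cells and the chosen cells. All swaps in the batch take place among these cells, so $H$ stays the same throughout. It is connected and has $n-1+k$ edges, where $1\le k\le b$.

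At the start of the batch, take a copy of $H$ and repeatedly delete vertices of degree one. This destroys no cycle. In the remaining graph all degrees are at least two and $\sum_v(\deg v-2)=2(k-1)$, so at most $2(k-1)$ vertices have degree three or more. Cut the graph at these vertices, or at any one vertex if there are none. This splits its edges into $O(b)$ paths, possibly with equal ends, which we call \emph{segments}. Every cycle of $H$ is a union of segments. Store each segment as an array, together with its number of non-tree edges, and label each edge with its segment. All this takes time $O(n)$.

To perform a step with the edge $e$, use these counts to list the segments contained in $T+e$, and treat each as a single edge joining its ends. The resulting multigraph has size $O(b)$, and its only cycle corresponds to the cycle of $T+e$. Find this cycle by depth-first search. Draw a uniform integer between $1$ and the total length of its segments, and scan these lengths to locate the corresponding edge. Then swap that edge with $e$ and update at most two counts. A step takes time $O(b)$, so a batch takes time $O(n+b^2)=O(n)$. There are $\lceil\ell/b\rceil$ batches, and the initial setup takes time $O(m)$.
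\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

An initial spanning tree can be found in time $O(m)$. By Lemma~\ref{lem:mixing}, the tree reached after $2t=O(m(\log^2m+\log1/\delta))$ steps is $\delta$-random. By Lemma~\ref{lem:simulation}, these steps take expected time $O(m\sqrt n\,(\log^2m+\log1/\delta))$. \qed

\medskip
The factor $\sqrt n$ comes only from Lemma~\ref{lem:simulation}. With link-cut trees \cite{ST}, a step takes amortized time $O(\log n)$, as shown in \cite{RTF}. Lemma~\ref{lem:mixing} then gives a $\delta$-random spanning tree in expected time $O(m\log n\,(\log^2m+\log1/\delta))$.

\end{document}
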